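\documentclass[10pt]{article}
\usepackage[hmargin=32mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\pat}{\mathcal{P}}
\newcommand{\sproj}{\mathscr{S}}
\newcommand{\qproj}{\mathscr{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}

\title{Quadrilateral patterns and sharper bounds\\
for the normal surface solution space}
\author{Claude}
\date{Autonomous unpublished manuscript}

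\begin{document}
\maketitle

\begin{abstract}
We bound the number of vertex normal surfaces in a closed 3-manifold
triangulation with $n$ tetrahedra. In standard coordinates we lower
Burton's bound of $O(14.556^n)$ to $O(3.757^n)$, and to $O(3.379^n)$ for
orientable manifolds. For one-vertex triangulations we lower $O(4.852^n)$
to $O(3.536^n)$ and $O(3.099^n)$ respectively. In quadrilateral coordinates
we lower $O(3.303^n)$ to $O(2.737^n)$, with no orientability hypothesis.

The main observation is that, once we know which quadrilaterals occur in a
surface, most triangle coordinates are either automatically positive or
equal to one another. We count the remaining coordinates by a charging
argument, and then sum over the choices of quadrilaterals using linear
algebra.
\end{abstract}

\section{Introduction}

Many algorithms for 3-manifolds follow a plan that goes back to Haken
\cite{haken} and to Jaco and Oertel \cite{jo}. Surfaces are encoded as
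points of a polytope, the \emph{projective solution space}, and a surface
of the desired kind is sought among the \emph{admissible} vertices of this
polytope. Any algorithm that lists these vertices takes at least as many
steps as there are vertices, so one would like to know how many there can be.

For a closed triangulation with $n$ tetrahedra, let $\sigma$ and $\kappa$
be the numbers of admissible vertices in standard and in quadrilateral
coordinates. Earlier work gives the following.
\begin{itemize}
\item Hass, Lagarias and Pippenger \cite{hlp} proved $\sigma\le128^n$, and
Burton \cite{complexity} reduced this to $O(29.03^n)$.
\item Burton \cite{maximal} then proved $\sigma\in O(14.556^n)$ and
$\kappa\in O(3.303^n)$, with $\sigma\in O(4.852^n)$ for one-vertex
triangulations. We know of no better upper bounds in the literature.
\item There are families with $\sigma\in\Theta(17^{n/4})$, where
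$17^{1/4}\simeq2.03$ \cite{complexity}, and one-vertex families with
$\sigma=2^n$ \cite{bps}.
\end{itemize}

Our main results are Theorems~\ref{t-quad}, \ref{t-std} and~\ref{t-or}.
They are summarised below, where an entry $c$ stands for a bound of $O(c^n)$.
\begin{center}
\begin{tabular}{l|c|c|c}
 & Burton \cite{maximal} & All closed & Closed orientable\\ \hline
Standard & $14.556$ & $3.757$ & $3.379$\\
Standard, one vertex & $4.852$ & $3.536$ & $3.099$\\
Quadrilateral & $3.303$ & $2.737$ & $2$
\end{tabular}
\end{center}

Like Burton, we cut the admissible region into convex pieces and apply
McMullen's upper bound theorem to each. His pieces are the maximal
admissible faces, which in standard coordinates he treats as polytopes with
up to $5n$ facets. We instead prescribe exactly which quadrilateral
coordinates are positive. This makes most of the remaining inequalities
redundant, and others can be eliminated together with a variable. In the
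end we pass at most $6n/7$ inequalities to McMullen's theorem.

Several of our tools come from elsewhere. The decomposition into prisms in
Section~\ref{s-std} is the one behind the crushing procedure of Jaco and
Rubinstein \cite{jr}. For orientable manifolds we combine the symplectic
identity of Neumann and Zagier \cite{nz} with the linear algebra argument
for the Sperner capacity of the cyclic triangle, due to Calderbank et al.\
\cite{cfgls} and Blokhuis \cite{blokhuis}. Lemma~\ref{l-signs} was
suggested by Bihan's theorem that $n$ tropical trinomials in $n$ variables
have at most $2^n$ non-degenerate common zeros \cite{bihan}.

Section~\ref{s-prelim} fixes notation. Section~\ref{s-patterns} counts the
possible choices of quadrilaterals, and Section~\ref{s-cones} puts
McMullen's theorem into the form that we need. Sections~\ref{s-quad}
and~\ref{s-std} prove the bounds in the two coordinate systems, and
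Section~\ref{s-disc} describes what remains open.

\section{Preliminaries}\label{s-prelim}

Here we collect the background that we use. Fuller accounts can be found in
\cite{maximal,hlp} for normal surfaces and in \cite{ziegler} for polytopes.

\begin{assumptions}
Throughout, $\tri$ is a connected closed 3-manifold triangulation with $n$
tetrahedra and $v$ vertices. It need not be a simplicial complex, and it is
orientable only where we say so.
\end{assumptions}

\subsection{Triangulations and normal surfaces}

A vertex of an individual tetrahedron is called a \emph{corner}. A
tetrahedron $abcd$ has one triangle coordinate $t_a$ for each corner $a$,
and one quadrilateral coordinate for each way of splitting its corners into
two pairs. The quadrilateral coordinates of the $i$th tetrahedron are
$q_{i,1},q_{i,2},q_{i,3}$. Each face has three \emph{arc types}. In the face
$acd$, the arc type that cuts off $a$ has \emph{count} $t_a+q$, where $q$ is
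the coordinate of the quadrilateral separating $ab$ from $cd$.

The \emph{standard matching equations} say that arc counts agree across
each face gluing. Let $W\subseteq\R^{7n}$ be their space of real solutions,
and let $W_Q\subseteq\R^{3n}$ be the space of real solutions to Tollefson's
\emph{quadrilateral matching equations}. We need only the following facts
about the latter \cite{tollefson,kr,tillmann}.

\begin{theorem}[Tollefson; Kang and Rubinstein; Tillmann]\label{t-dim}
Deleting the triangle coordinates maps $W$ onto $W_Q$, and the $v$ vertex
links form a basis for the kernel. The space $W_Q$ has dimension $2n$. For
each $i$ it contains the vector with $q_{i,1}=q_{i,2}=q_{i,3}=1$ and all
other coordinates zero.
\end{theorem}

The projective solution spaces $\sproj\subseteq W$ and $\qproj\subseteq W_Q$
consist of the non-negative vectors with coordinate sum one. A non-negative
vector of $W$ or $W_Q$ is \emph{admissible} if it has at most one non-zero
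quadrilateral coordinate in each tetrahedron. The admissible vertices of
$\sproj$ and $\qproj$ form the \emph{standard} and \emph{quadrilateral
solution sets}, whose sizes are $\sigma$ and $\kappa$.

Each vertex link is a triangulated sphere. Its triangles correspond to
corners, its edges to arc types, and its vertices to ends of edges of
$\tri$. We therefore speak of the three \emph{sides} of a corner. The
\emph{weight} of an edge $ac$ is the sum of the arc counts at $a$ and $c$ in
either adjacent face. On $W$, identified edges have equal weights.

Let $\bT_a$ and $\bQ_{ab}$ be the unit vectors for the triangle at $a$ and
the quadrilateral separating $ab$ from $cd$, and put
\[ \bE_{ab}=\bT_a+\bT_b-\bQ_{ab}. \]
This vector has arc counts $(1,1,-1)$ on the faces $abc$ and $abd$, and zero
on the other two faces. Hence the sum of the $\bE_{ab}$ around any edge of
$\tri$ lies in $W$. This sum is the \emph{edge solution} of \cite{kr}.

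\subsection{Polytopes and cones}

Consider a finite collection of linear functions on a real vector space. An
\emph{extreme direction} for this collection is a ray $\R_{>0}\bx$,
$\bx\ne\mathbf 0$, such that every function is non-negative at $\bx$, and
the functions that vanish at $\bx$ have common kernel $\R\bx$. For
instance, the vertices of $\sproj$ correspond to the extreme directions for
the coordinate functions on $W$.

\begin{theorem}[McMullen \cite{mcmullen}]\label{t-ubt}
A polytope of dimension $e\ge2$ with $k$ facets has at most
$\binom{k-i}{i}+\binom{k-i-1}{i-1}$ vertices if $e=2i$, and at most
$2\binom{k-i-1}{i}$ vertices if $e=2i+1$. In both cases it has at most
$2\binom{k-i}{i}$ vertices.
\end{theorem}

\section{Admissibility and quadrilateral patterns}\label{s-patterns}

This section gives two weighted counts of the sets of quadrilaterals that
an admissible vector can use. Lemma~\ref{l-general} holds for every
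triangulation, and Lemma~\ref{l-orientable} for orientable ones.

Let $V_i$ be the quotient of the three quadrilateral coordinates of the
$i$th tetrahedron by the vector $(1,1,1)$. Write
$\be_{i,1},\be_{i,2},\be_{i,3}$ for the images of the unit vectors, which
sum to zero, and put $\be_{i,0}=\mathbf 0$. Let $V=V_1\oplus\dots\oplus V_n$
and let $L\subseteq V$ be the image of $W_Q$. Theorem~\ref{t-dim} gives
$\dim L=n$. An admissible vector of $W_Q$ is determined by its image, since
its least coordinate in each tetrahedron is zero. We use the same symbol
for both.

\begin{definition}[Pattern]
A \emph{pattern} is a word $p\in\{0,1,2,3\}^n$. We write $z(p)$ for its
number of zeros, and set
\[ \Lambda_p=\operatorname{span}\{\be_{1,p_1},\dots,\be_{n,p_n}\},\qquad
   L_p=L\cap\Lambda_p,\qquad \nu(p)=\dim L_p. \]
The pattern of an admissible vector has $p_i=j$ if $q_{i,j}>0$, and $p_i=0$
if there is no such $j$. Let $\pat$ be the set of patterns of admissible
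vectors, including the zero pattern.
\end{definition}

The space $L_p$ is isomorphic to the space of vectors in $W_Q$ supported on
the coordinates $q_{i,p_i}$. So the patterns $p\in\pat$ correspond to the
non-empty admissible faces of the quadrilateral solution cone, and $\nu(p)$
is the dimension of the face. In particular, admissible vertices of
$\qproj$ correspond to the $p\in\pat$ with $\nu(p)=1$. Note that
$\nu(p)+z(p)\le n$.

Our first count restricts one tetrahedron at a time, in the spirit of
\cite[Lemma~5.2]{maximal}. Given $p$, define
\begin{equation}\label{e-chain}
L^{(i)}=\{\by\in L \mid \by_k\in\R\be_{k,p_k}\text{ for all }k\le i\},
\end{equation}
so that $L=L^{(0)}\supseteq\dots\supseteq L^{(n)}=L_p$. At each step the
dimension drops by $0$, $1$ or $2$. Let $\delta(p)$ be the number of steps
at which it drops by $2$.

\begin{lemma}\label{l-general}
For all $\alpha,\beta,\gamma>0$,
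\[ \sum_{p\in\pat}\alpha^{\nu(p)}\beta^{z(p)}\gamma^{\delta(p)}\le
\max\{\,3+\beta\gamma/\alpha,\ \alpha+\beta,\ \alpha\beta\,\}^n. \]
\end{lemma}

\begin{proof}
If the dimension drops by $e$ at step $i$, give this step the weight
$\alpha^{1-e}$, multiplied by $\beta$ if $p_i=0$ and by $\gamma$ if $e=2$.
Since $\dim L=n$, the product of these weights is the summand for $p$.

Fix $p_1,\dots,p_{i-1}$, and let $X$ be the projection of $L^{(i-1)}$ to
$V_i$. An admissible vector with pattern $p$ lies in $L^{(i-1)}$, so
$p\in\pat$ forces $\be_{i,p_i}\in X$.
\begin{itemize}
\item If $\dim X=2$, the three non-zero values of $p_i$ have weight $1$, and
zero has weight $\beta\gamma/\alpha$.
\item If $\dim X=1$, at most one non-zero value is possible. It has weight
$\alpha$, and zero has weight $\beta$.
\item If $\dim X=0$, only zero is possible, with weight $\alpha\beta$.
\end{itemize}
Summing over $p_n,p_{n-1},\dots,p_1$ in turn gives the result.
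\end{proof}

For the rest of this section $\tri$ is oriented. The double transpositions
of a tetrahedron preserve its orientation, fix each quadrilateral type, and
act transitively on faces. We can therefore number the quadrilateral types
so that, on every face with its boundary orientation, they meet the three
arc types in the cyclic order $1,2,3$. We do arithmetic on these types
cyclically within $\{1,2,3\}$. The alternating form
\[ \omega_i=q_{i,1}\wedge q_{i,2}+q_{i,2}\wedge q_{i,3}+q_{i,3}\wedge q_{i,1} \]
descends to $V_i$, where $\omega_i(\be_{i,j},\be_{i,j+1})=1$. Put
$\omega=\sum_i\omega_i$. The next lemma is a well-known form of the
Neumann--Zagier identity \cite{nz}, and we include a short proof.

\begin{lemma}\label{l-isotropic}
If $\tri$ is oriented then $\omega$ vanishes on $L$.
\end{lemma}

\begin{proof}
To a tetrahedron face with arc counts $\xi_1,\xi_2,\xi_3$ in cyclic order,
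assign the form $\xi_1\wedge\xi_2+\xi_2\wedge\xi_3+\xi_3\wedge\xi_1$. On $W$
the forms of two glued faces cancel, so the sum over all faces is zero.

Now sum over the four faces of the $i$th tetrahedron. The terms
$t_a\wedge t_b$ cancel, because each edge is traversed once in each
direction. The mixed terms for a corner $a$ add up to
$\sum_j t_a\wedge(q_{i,j+1}-q_{i,j-1})=0$. What remains is $4\omega_i$.
Thus $\omega$ vanishes on $W$, and $W$ maps onto $L$.
\end{proof}

\begin{corollary}\label{c-complete}
If $\tri$ is oriented, the zeros of any pattern $p$ can be replaced by
non-zero entries to give a pattern $\hat p$ with $L_{\hat p}=L_p$.
Equivalently, the vectors $\be_{i,\hat p_i}$ with $p_i=0$ are linearly
independent modulo $L+\Lambda_p$.
\end{corollary}

\begin{proof}
Suppose that two different replacements for a zero $p_i$ both enlarge
$L_p$. They give vectors $\by,\by'\in L$ whose components are linearly
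independent in $V_i$ and linearly dependent in every other $V_k$. Then
$\omega(\by,\by')\ne0$, which is impossible. So we can replace the zeros
one at a time without enlarging $L_p$.
\end{proof}

\begin{lemma}\label{l-orientable}
If $\tri$ is orientable and $\alpha\ge1$, then
$\sum_{p\in\pat}\alpha^{\nu(p)}\le(1+\alpha)^n$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the $2^n$-dimensional space of multilinear forms on
$V_1\times\dots\times V_n$. For each $p\in\pat$ fix $\hat p$ as in
Corollary~\ref{c-complete}, and let $\varepsilon_p\in\mathcal M^*$ be
evaluation at $(\be_{1,\hat p_1},\dots,\be_{n,\hat p_n})$.

We first show that the $\varepsilon_p$ are linearly independent. Choose an
alternating $z(p)$-linear form $D_p$ on $V/(L+\Lambda_p)$ that is non-zero
on the vectors $\be_{i,\hat p_i}$ with $p_i=0$ (take $D_p=1$ if $z(p)=0$).
Define
\[ \Phi_p(\by_1,\dots,\by_n)=D_p(\by_i : p_i=0)
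   \prod_{p_i\ne0}\omega_i(\by_i,\be_{i,p_i+1}). \]
Then $\varepsilon_p(\Phi_p)\ne0$. Suppose that
$\varepsilon_{p'}(\Phi_p)\ne0$, and let $\bx,\bx'$ be admissible vectors
with patterns $p,p'$. Whenever $p_i\ne0$ we have $p'_i\ne p_i+1$, so every
term $\omega_i(\bx'_i,\bx_i)$ is non-negative. By Lemma~\ref{l-isotropic}
all these terms vanish, and so $p'_i\in\{0,p_i\}$ whenever $p_i\ne0$.

It follows that $\sum_{p_i=0}\bx'_i\in L+\Lambda_p$. Each $\bx'_i$ is a
multiple of $\be_{i,\hat p'_i}$, and $D_p$ is non-zero on these vectors, so
$\bx'_i=\mathbf 0$ whenever $p_i=0$. Therefore $p'=p$ or $z(p')>z(p)$. The
matrix $(\varepsilon_{p'}(\Phi_p))$ is thus triangular with non-zero
diagonal, which proves independence.

Next, Corollary~\ref{c-complete} applied to the zero pattern gives vectors
$\bb_i\in V_i$ that form a basis of $V/L$. For $T\subseteq\{1,\dots,n\}$
define
\[ \Psi_T(\by_1,\dots,\by_n)=\det\nolimits_{V/L}(\by^T_1,\dots,\by^T_n)
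   \prod_{i\in T}\omega_i(\by_i,\bb_i), \]
where $\by^T_i=\bb_i$ for $i\in T$ and $\by^T_i=\by_i$ otherwise. Evaluate
at a point with $\by_i=\bb_i$ for $i\notin T'$ and $\by_i\notin\R\bb_i$ for
$i\in T'$. The result is zero unless $T\subseteq T'$, and is non-zero for
$T=T'$. Hence the $\Psi_T$ are linearly independent.

The vectors $\be_{i,\hat p_i}$ span a subspace of dimension $n-\nu(p)$ in
$V/L$, so $\varepsilon_p(\Psi_T)=0$ whenever $|T|<\nu(p)$. Comparing
dimensions gives
\[ |\{p\in\pat \mid \nu(p)\ge k\}|\le 2^n-\sum_{j<k}\binom nj
   =\sum_{j\ge k}\binom nj . \]
Multiply this inequality by $1$ for $k=0$ and by $\alpha^k-\alpha^{k-1}$ for
$k\ge1$, and add.
\end{proof}

\section{Bounds for general cones}\label{s-cones}

We now restate McMullen's theorem with a parameter $s$ that trades
dimension against the number of inequalities. We then improve it for cones
in which some inequalities have a variable to themselves.

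\begin{notation}
For $0<s\le1$, put $\rho=\rho(s)=(1+\sqrt{1+4s^2})/2$, so that
$\rho^2=\rho+s^2$. We write $\phi=\rho(1)$ for the golden ratio.
\end{notation}

\begin{lemma}\label{l-rays}
A collection of $r$ linear functions on a space of dimension at most $d$
has at most $2s^{-d}\rho^r$ extreme directions.
\end{lemma}

\begin{proof}
If the functions have a non-zero common kernel, there are at most two
extreme directions. Otherwise the extreme directions correspond to the
vertices of a polytope of some dimension $e<d$ with $k\le r$ facets, and we
may assume $e\ge2$.

As in \cite[Lemma~4.3]{maximal}, the sums
$S_k=\sum_i\binom{k-i}{i}s^{2i}$ satisfy $S_k=S_{k-1}+s^2S_{k-2}$. Since
$S_0=S_1=1$, we get $S_k\le\rho^k$. With $i=\lfloor e/2\rfloor$,
Theorem~\ref{t-ubt} now gives at most
$2\binom{k-i}{i}\le2s^{-2i}\rho^k\le2s^{-d}\rho^r$ vertices.
\end{proof}

A \emph{private vector} for a subset of our collection is a vector at which
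every function in the subset equals $1$ and every other function equals $0$.

\begin{lemma}\label{l-private}
Let a collection of linear functions on a $d$-dimensional space be
partitioned into some groups of size one, $g$ groups of size two, and $r$
ungrouped functions. Suppose that a private vector is given for each group.
Then at most
\[ 2s^{-d}\rho^r(s+s^2)^g \]
extreme directions are not parallel to one of these vectors.
\end{lemma}

\begin{proof}
Let $Y$ be the quotient by the private vectors. They are linearly
independent, so $\dim Y\le d-g$. The ungrouped functions descend to $Y$, and
so do the $g$ differences between the members of a group of size two.

Let $\bx$ span one of the directions to be counted. Each group has a member
that vanishes at $\bx$, since otherwise its private vector would lie in
$\R\bx$. The minimum over each group is therefore zero. It follows that
$\bx$ is determined by its image $\bar\bx\in Y$, and that
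$\bar\bx\ne\mathbf 0$.

The ungrouped functions and differences that vanish at $\bar\bx$ have common
kernel $\R\bar\bx$. Indeed, by adding private vectors we can lift any
element of this kernel to a vector that is killed by every function
vanishing at $\bx$.

Let $J$ be a maximal linearly independent set of differences vanishing at
$\bar\bx$. Then $\bar\bx$ spans an extreme direction for the $r$ ungrouped
functions on the common kernel of $J$, which has dimension at most
$d-g-|J|$. By Lemma~\ref{l-rays}, the number of directions is at most
$\sum_j\binom gj\,2s^{-(d-g-j)}\rho^r$, which is the stated bound.
\end{proof}

\section{The quadrilateral solution set}\label{s-quad}

In the orientable case, Lemma~\ref{l-orientable} already bounds $\kappa$.
In general we balance two estimates. Lemma~\ref{l-general} shows that few
vertices have a large value of $\delta$, and the next lemma shows that few
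have a small value. Here $\delta(\bx)$ means $\delta(p)$ for the pattern $p$
of $\bx$. As in McMullen's proof of Theorem~\ref{t-ubt}, we gain by using
both an ordering and its reverse.

\begin{lemma}\label{l-signs}
For $0<\theta\le1$ we have
$\sum_{\bx}\theta^{\delta(\bx)/2}\le4(2+\theta)^n$, where $\bx$ runs over
the admissible vertices of $\qproj$.
\end{lemma}

\begin{proof}
Choose a linear function $h$ on $L$ that vanishes at no admissible vertex.
By symmetry it suffices to bound the contribution of the vertices with
$h>0$ by $2(2+\theta)^n$. Rescale these so that $h=1$, and choose a linear
function $f$ on $L$ that takes distinct values on them.

Let $\bx$ be one of these vertices, with pattern $p$, and consider the chain
\eqref{e-chain}. If the dimension drops by one at step $i$, then $L^{(i)}$ is
cut out of $L^{(i-1)}$ by a difference $q_{i,j}-q_{i,j'}$ of two coordinates
that vanish at $\bx$. If it drops by two, then $p_i=0$ and $L^{(i)}$ is cut
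out by two such differences. Since $f-f(\bx)h$ vanishes on $L_p=\R\bx$, we
can write
\begin{equation}\label{e-mult}
f-f(\bx)h=\sum_{i,j}\mu_{i,j}(\bx)\,q_{i,j}\qquad\text{on }W_Q .
\end{equation}
Here each triple $\mu_i(\bx)$ has sum zero and is supported on coordinates
that vanish at $\bx$, and at most $\delta(\bx)$ triples have three non-zero
entries.

Let $T^-(\bx)$ and $T^+(\bx)$ be the sets of $i$ for which $\mu_i(\bx)$ has
two negative or two positive entries respectively. Their sizes add up to at
most $\delta(\bx)$, so
\begin{equation}\label{e-half}
\theta^{\delta(\bx)/2}\le\theta^{|T^-(\bx)|}+\theta^{|T^+(\bx)|}.
\end{equation}

We claim that at most $2^{n-|T|}$ vertices have $T^-(\bx)=T$. Put
$\mu_i^*(\bx)=\mu_i(\bx)$ if this triple is non-zero. Otherwise let
$\mu_i^*(\bx)$ have entries $1,-1,0$, with the non-zero entries at two
coordinates that vanish at $\bx$; admissibility makes this possible. For
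$i\notin T$ the triple $\mu^*_i(\bx)$ has exactly one negative entry, say in
position $j_i(\bx)$. For vertices with $T^-(\bx)=T^-(\bx')=T$, put
\[ A(\bx,\bx')=\prod_{i\notin T}\mu^*_{i,j_i(\bx)}(\bx'). \]
The matrix $A$ has rank at most $2^{n-|T|}$, because its rows are
evaluations of multilinear forms on a product of $n-|T|$ planes. Its
diagonal entries are non-zero.

If $A(\bx,\bx')\ne0$, then $\bx'$ vanishes at $q_{i,j_i(\bx)}$ for each
$i\notin T$. It also vanishes at all three coordinates for each $i\in T$.
So $\bx'$ vanishes wherever $\mu_{i,j}(\bx)<0$, and \eqref{e-mult} gives
$f(\bx')\ge f(\bx)$. Thus $A$ is triangular, and the claim follows.

Summing over $T$ gives $\sum_\bx\theta^{|T^-(\bx)|}\le(2+\theta)^n$.
Negating $f$ and all the $\mu_{i,j}$ gives the same bound for $T^+$, and
\eqref{e-half} finishes the proof.
\end{proof}

\begin{theorem}\label{t-quad}
The quadrilateral solution set has size
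\[ \kappa\le4\left[5^{1/5}\bigl(2+8^{-1/2}\bigr)^{4/5}\right]^n
   \in O(2.737^n). \]
If $\tri$ is orientable then $\kappa<2^n$.
\end{theorem}

\begin{proof}
Lemma~\ref{l-general} with $(\alpha,\beta,\gamma)=(4,1,8)$ gives
$\sum_\bx8^{\delta(\bx)}\le5^n$. Lemma~\ref{l-signs} gives
$\sum_\bx8^{-\delta(\bx)/4}\le4(2+8^{-1/2})^n$. The first claim follows from
H\"older's inequality:
\[ \kappa\le\Bigl(\sum_\bx8^{\delta(\bx)}\Bigr)^{1/5}
   \Bigl(\sum_\bx8^{-\delta(\bx)/4}\Bigr)^{4/5}. \]
In the orientable case, $\kappa<|\pat|\le2^n$ by Lemma~\ref{l-orientable}.
\end{proof}

\section{The standard solution set}\label{s-std}

We now bound the number $\sigma_p$ of admissible vertices of $\sproj$ with a
given pattern $p$. We first identify the inequalities that matter and find
private vectors for some of them. We count them in Lemma~\ref{l-count}, and
finally sum over $p$ using Section~\ref{s-patterns}.

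The zero pattern contributes only the $v\le4n$ vertex links, so fix a
non-zero $p\in\pat$ and write $\nu=\nu(p)$ and $z=z(p)$. Let
$W_p\subseteq W$ be the subspace on which all quadrilateral coordinates
other than the $q_{i,p_i}$ vanish. By Theorem~\ref{t-dim},
$\dim W_p=\nu+v$. \emph{From now on, coordinates and arc counts are regarded
as linear functions on $W_p$}, so different coordinates may be equal.

Call the $i$th tetrahedron \emph{plain} if $p_i=0$. In any other
tetrahedron, suppose that the chosen quadrilateral separates $ab$ from $cd$
and has coordinate $q$. The side of the corner $a$ in the face $acd$ has
count $t_a+q$, and we call it \emph{raised}. In this way each corner of a
non-plain tetrahedron has one raised side. All remaining sides of corners
are \emph{level}; the count on a level side is the triangle coordinate of
its corner.

\begin{definition}[Label]
A \emph{label} is a function on $W_p$ that equals some triangle coordinate
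but does not equal the count on any raised side. We \emph{mark} each corner
with its triangle coordinate if this is a label, and with $*$ otherwise.
Likewise we mark each arc type with its count if this is a label, and with
$*$ otherwise.
\end{definition}

Thus raised sides are marked $*$, level sides carry the mark of their
corner, and face gluings preserve marks.

\begin{lemma}\label{l-labels}
Each admissible vertex of $\sproj$ with pattern $p$ spans an extreme
direction for the collection of labels on $W_p$.
\end{lemma}

\begin{proof}
The coordinates that vanish at such a vertex $\bx$ cut out the line $\R\bx$
in $W$. The quadrilateral coordinates among them cut out $W_p$. The triangle
coordinates among them are labels, because every raised side has positive
count at $\bx$.
\end{proof}

\begin{definition}[Block]
Split each non-plain tetrahedron along its chosen quadrilateral into two
\emph{opposite prisms} $ab$ and $cd$. The prism $ab$ receives the corners
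$a,b$ and the faces $abc,abd$, and similarly for $cd$. Join prisms and plain
tetrahedra whenever their faces are glued in $\tri$. The connected
components are called \emph{blocks}.

A block without plain tetrahedra is a \emph{ring}. A block is \emph{pure}
if both corners of each of its prisms are marked with labels. A prism $ab$
is \emph{flat} if $t_a=t_b$.
\end{definition}

Both faces of a prism $ab$ carry the same three marks: that of $a$, that of
$b$, and a $*$ from a raised side. We say that a label lies \emph{on} a
prism if it marks one of its two corners. Every block contains a prism,
since $\tri$ is connected and $p$ is non-zero. The edges $ac$ and $ad$ have
weights $t_a+t_c+q$ and $t_a+t_d+q$, so for any prism $ab$:
\begin{equation}\label{e-flat}
\text{if $ac$ and $ad$ are identified in $\tri$, the opposite prism is flat.}
\end{equation}

\begin{lemma}\label{l-local}
The labels have the following properties.
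\begin{enumerate}[(i)]
\item If a label lies on no prism, some vertex link is a private vector
for it.
\item If a label marks exactly one prism corner, the opposite prism is flat.
\item The labels of a pure block occur in no other block, and the set of
labels on its prisms has a private vector with coordinates of both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of corners marked with a given label, viewed as a 2-chain
modulo~2 in the vertex links. A level side of a corner in $Z$ cannot be
glued to a raised side, so it is glued to another level side of a corner in
$Z$. Hence $\partial Z$ is the sum of the raised sides of the corners in $Z$.

In case (i), $Z$ is therefore a union of entire vertex links, and any one of
them is a private vector. In case (ii), the single raised side is a cycle,
so its endpoints coincide. These endpoints are ends of $ac$ and $ad$, and
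\eqref{e-flat} applies.

For (iii), let $B$ be a pure block. Form a vector $\bE_B$ by adding
$\bE_{ab}$ for each prism $ab$ of $B$, adding $\bT_a$ for each labelled
corner $a$ of a plain tetrahedron of $B$, and subtracting $\bT_a$ for each
other corner of such a tetrahedron. On every face of $B$, its arc counts
are $1$ at labels and $-1$ at $*$. On all other faces they are zero. So
$\bE_B\in W_p$. A label takes the value $1$ at $\bE_B$ if it occurs in $B$,
and the value $0$ if it occurs in another block. Hence no label does both.
Now subtract the private vectors given by (i) for those labels of $B$ that
lie on no prism. The result is the required vector. It is positive at the
prism corners of $B$ and has a negative quadrilateral coordinate.
\end{proof}

All faces of a ring carry the same marks. A ring with a label is therefore
either pure, or has all its faces marked $U,*,*$ for some label $U$. In the
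second case we call it a \emph{band}. No prism of a band is flat.

\begin{lemma}\label{l-band}
A band has at least two prisms. If it has exactly two, the prisms opposite
them are flat.
\end{lemma}

\begin{proof}
Write each prism as $ab$, where $a$ is the labelled corner. These corners
are joined cyclically along their level sides, so they are traversed by a
simple closed curve $C$ in a vertex link. Within the corner $a$, this curve
separates the end of $ab$ from the ends of $ac$ and $ad$.

Call a gluing between consecutive prisms $ab$ and $a'b'$ \emph{straight} if
it sends $b$ to $b'$, and \emph{crossed} otherwise. If every gluing were
straight, the sum of the $\bE_{ab}$ over the band would lie in $W_p$. At
this vector $t_b=1$, whereas every raised side has count $0$ or $-1$. This
would make $t_b$ a label, which it is not.

The end of $ab$ changes sides of $C$ exactly at the crossed gluings, and
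$C$ is two-sided because it lies in a sphere. So the number of crossed
gluings is even and positive. In particular there are at least two prisms.
If there are exactly two, both gluings are crossed, and $ac$ and $ad$ are
both identified with $a'b'$. Now apply \eqref{e-flat}, and argue
symmetrically for the other prism.
\end{proof}

\begin{lemma}\label{l-rank}
The total number of pure blocks and bands is at most $\nu+1$.
\end{lemma}

\begin{proof}
For each such block $B$ we find a vector
$\by_B=\sum\pm\be_{i,p_i}\in L_p$ with one term for each prism of $B$, where
$i$ is the tetrahedron containing the prism. If $B$ is pure we take the
image of $\bE_B$.

If $B$ is a band, choose a side of the curve $C$ above. For each link
vertex on that side take the solution of the corresponding edge, add these
solutions, and project to $V$. Collect the terms by corner. A corner not
crossed by $C$ has none or all of its three link vertices on the chosen
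side, so it contributes zero. A corner crossed by $C$ contributes
$\pm\be_{i,p_i}$, because $\be_{i,1}+\be_{i,2}+\be_{i,3}=\mathbf 0$. This
gives $\by_B$.

Consider the connected multigraph whose nodes are all the blocks, with one
edge for each pair of opposite prisms. Modulo~2, the coefficient vector of
$\by_B$ is the incidence vector of the node $B$, with loops counting zero.
In a connected multigraph, the incidence vectors of any proper subset of
the nodes are independent modulo~2. So after omitting at most one of the
$\by_B$, the rest are linearly independent over $\R$.
\end{proof}

Next we treat blocks that contain plain tetrahedra. The following result is
a relative of Burton's bound of $n+1$ on the number of vertices of a
triangulation \cite[Lemma~6.2]{maximal}.

\begin{lemma}\label{l-block}
Let $B$ be a block with $m\ge1$ plain tetrahedra. Suppose that $k$ labels
lie on its prisms, and that $\ell$ of these lie on its flat prisms. Then
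$k+\ell\le m+1$. Moreover $2k+\ell\le2m$, unless $m=k=1$ or $B$ is pure with
$k\le3$.
\end{lemma}

\begin{proof}
Collapse each prism $ab$ of $B$ by identifying $abc$ with $abd$. This leaves
a connected complex $K$ of $m$ tetrahedra, whose faces are glued in pairs
in a way that preserves marks. It need not be a manifold. Each of the $k$
labels shares a face of $K$ with a $*$, and each of the $\ell$ labels $U$
occurs on a face marked $U,U,*$. Every vertex of $K$ has an even number of
corners, since each corner has three sides and these sides are glued in
pairs.

Order the tetrahedra so that each after the first is glued to an earlier
one. The first can be chosen freely. A tetrahedron \emph{scores} one point
for each label that it is the first to contain, and one point for each
label that it is the first to contain more than once. We make three
observations.
\begin{itemize}
\item The first tetrahedron scores at most its number of labelled corners.
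\item Each later tetrahedron scores at most one point, since three of its
marks come from a face of an earlier tetrahedron.
\item If $m\ge2$, the last tetrahedron contains no new label, as such a
label would mark only one corner of $K$. If it scores by repeating a label
$U$, then it contains $U$ exactly twice, and its two faces containing both
copies are glued to each other. Its marks are then $U,U,U',U'$ for some
mark $U'$.
\end{itemize}

\emph{Case 1: some tetrahedron has at least two corners marked $*$.} Put it
first. Then $k+\ell\le2+(m-1)=m+1$. Also $K$ has at most $m$ labels, by
parity if $m=1$ and by the observations if $m\ge2$. This settles the case
$m=1$, so let $m\ge2$.

If the last tetrahedron does not score, then $k+\ell\le m$ and so
$2k+\ell\le2m$. If it does, delete it and glue together the two faces to
which it was attached, both of which are marked $U,U',U'$. The new complex
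has $m-1$ tetrahedra, the same first tetrahedron and the same labels. Our
bound on the number of labels applies to it, giving $k\le m-1$. Again
$2k+\ell\le2m$.

\emph{Case 2: every tetrahedron has at most one corner marked $*$.} Then $B$
is pure, and $m\ge2$ by parity. Let $w\ge1$ be the number of vertices of $K$
marked $*$. For the purpose of scoring, give each of these a label of its
own. If the last tetrahedron scores by repeating $U$, then it contains no
$*$, so there is no face $U,U,*$ and $U$ is not counted by $\ell$. Hence
\[ k+\ell+w\le4+(m-2)=m+2, \]
and in particular $k+\ell\le m+1$.

Suppose that $k\ge4$ and $2k+\ell>2m$. Then $w=1$ and $k\ge m$. The link of
the vertex marked $*$ is a connected closed surface with $m'\le m$
triangles, so it has at most $m'/2+2$ vertices. Each of the $k$ labels lies
at the far end of an edge leaving this vertex. Therefore
$\max\{4,m\}\le k\le m'/2+2$, which forces $k=m=m'=4$.

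Each tetrahedron now has exactly one face without a $*$. These faces match
the four tetrahedra into two pairs with identical marks, so at most two
tetrahedra score. This gives $k+\ell+1\le5$. Thus $\ell=0$ and
$2k+\ell=2m$, a contradiction.
\end{proof}

Call a block \emph{small} if it is pure and at most three labels lie on its
prisms. Let $g_2$ and $g_3$ be the numbers of small blocks with exactly two
and exactly three labels on their prisms. Call a label \emph{ordinary} if it
lies on a prism of a block that is not small, and let $r$ be the number of
ordinary labels. By Lemma~\ref{l-local}(iii), no ordinary label occurs in a
small block.

\begin{lemma}\label{l-count}
These numbers satisfy
\begin{align}
3r+2g_2+7g_3&\le2n,\label{e-charge}\\
r+g_2+3g_3&\le z+\nu+1,\label{e-crude}\\
g_2+g_3\le\nu+1,\qquad 2g_3&\le n-\nu.\label{e-small}
\end{align}
\end{lemma}

\begin{proof}
A ring has at most two labels. So by Lemma~\ref{l-block}, a block counted
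by $g_3$ has at least two plain tetrahedra. Together with $z\le n-\nu$ and
Lemma~\ref{l-rank}, this proves \eqref{e-small}.

A ring that has a label and is not small is a band. Any other block that is
not small satisfies $k\le m$, in the notation of Lemma~\ref{l-block}. Hence
$r+2g_3$ is at most $z$ plus the number of bands. Adding $g_2+g_3$ and using
Lemma~\ref{l-rank} proves \eqref{e-crude}.

For \eqref{e-charge}, give each tetrahedron of $\tri$ four units of charge
and distribute them to labels as follows.
\begin{itemize}
\item A non-plain tetrahedron divides its charge equally among its non-flat
prisms, if it has any. Each of these divides its charge equally among its
labels, if it has any.
\item In a block that is not small and has $m\ge1$, the plain tetrahedra pay
four units to each of its $k$ labels. Unless $m=k=1$, they pay two further
units to each of its $\ell$ labels. Lemma~\ref{l-block} shows that they can
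afford this.
\item In a small block, the plain tetrahedra give all their charge to the
labels on its prisms.
\end{itemize}

A label that lies on some prism but on no flat prism receives at least two
units under the first rule. Indeed, it receives at least one unit from each
prism on which it lies. If there is only one such prism, then the opposite
prism is flat by Lemma~\ref{l-local}(ii), and the label receives at least
two.

\emph{Each ordinary label $U$ receives at least six units.} If $U$ occurs in
a band, then by Lemma~\ref{l-band} it receives at least two units from each
of three prisms, or four units from each of two. Suppose next that $U$ lies
on a prism of a block with $m=k=1$. By parity the plain tetrahedron is
marked $U,U,*,*$. The block is not small, hence not pure, so it has a prism
with faces marked $U,*,*$. This prism adds at least two units to the four
from the plain tetrahedron. In all remaining cases $U$ receives four units
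under the second rule. It receives two more under the second rule if it
lies on a flat prism, and under the first rule if it does not.

\emph{The two labels of a block counted by $g_2$ receive at least four units
in total.} This is clear if the block has a plain tetrahedron. Otherwise it
is a ring with no flat prisms, and each label receives at least two units.

\emph{The three labels of a block counted by $g_3$ receive at least fourteen
units in total.} Lemma~\ref{l-block} gives $m\ge2+\ell$, and $3-\ell$ of the
labels lie on no flat prism. So together they receive at least
$4m+2(3-\ell)\ge14$ units.

We conclude that $6r+4g_2+14g_3\le4n$.
\end{proof}

\begin{corollary}\label{c-pattern}
For $0<s\le1$ we have
$\sigma_p\le2s^{-\nu-v}\rho^{\,r+3g_3}(s+s^2)^{g_2}$.
\end{corollary}

\begin{proof}
Make each label that lies on no prism into a group by itself. For each
small block with at most two labels on its prisms, make those labels into a
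group. This leaves $r+3g_3$ ungrouped labels. Lemma~\ref{l-local} supplies a
private vector for each group. Each of these either has no quadrilaterals
or has coordinates of both signs, so none is parallel to an admissible
vector with pattern $p$. Now apply Lemmata~\ref{l-labels}
and~\ref{l-private}.
\end{proof}

It remains to choose $s$ and sum over the patterns.

\begin{theorem}\label{t-std}
The standard solution set has size $O(3.757^n)$. For one-vertex
triangulations it has size
\[ O\left(\left[\frac{7+\sqrt{13}}{3}\right]^n\right)\subseteq O(3.536^n). \]
\end{theorem}

\begin{proof}
Take $s=1$ in Corollary~\ref{c-pattern}. By \eqref{e-crude} and
\eqref{e-small},
\[ \sigma_p\le2\phi^{\,r+g_2+3g_3}(2/\phi)^{g_2}
   \le2\phi^{\,z+\nu+1}(2/\phi)^{\nu+1}=4\cdot2^\nu\phi^z . \]
Apply Lemma~\ref{l-general} with $(\alpha,\beta,\gamma)=(2.138,\phi,1)$,
noting that $2^\nu\le\alpha^\nu$. All three terms in the maximum are less
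than $3.757$.

For $v=1$, take $s=(\sqrt{13}-2)/3$. Then $\rho=(11-\sqrt{13})/6>s+s^2$, so
\eqref{e-crude} gives $\sigma_p\le2s^{-\nu-1}\rho^{\,z+\nu+1}$. Apply
Lemma~\ref{l-general} with $\alpha=\rho/s=(1+\sqrt{13})/2$, $\beta=\rho$ and
$\gamma=1$. Here $3+\beta/\alpha=\alpha+\beta=(7+\sqrt{13})/3$ and
$\alpha\beta<3$.
\end{proof}

\begin{theorem}\label{t-or}
For orientable triangulations, the standard solution set has size
\[ O\bigl([\,2+\phi^{2/3}\,]^n\bigr)\subseteq O(3.379^n). \]
It also has size $O(1.389^v\cdot3.099^n)$, which is $O(3.099^n)$ for
one-vertex triangulations.
\end{theorem}

\begin{proof}
Take $s=1$ and put $u=\phi^{2/3}$, so that $1<u<2/u$. By
Corollary~\ref{c-pattern}, \eqref{e-charge} and \eqref{e-small},
\[ \sigma_p\le2\,u^{(3r+2g_2+7g_3)/2}\,(2/u)^{g_2}\,u^{g_3}
   \le2u^n(2/u)^{\nu+1}. \]
Lemma~\ref{l-orientable} with $\alpha=2/u$ gives
$\sigma\le v+(4/u)(u+2)^n$.

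For the second bound, take $s=0.72$ and now put $u=s+s^2=1.2384$. Then
$\rho<1.377<u^{3/2}$, and the same three results give
\[ \sigma_p\le2s^{-\nu-v}\,u^{(3r+2g_2+7g_3)/2}\,u^{g_3}
   \le2s^{-\nu-v}\,u^{n}\,u^{(n-\nu)/2}. \]
Lemma~\ref{l-orientable} with $\alpha=1/(s\sqrt u)>1$ gives
$\sigma\le v+2s^{-v}(u^{3/2}+u/s)^n$. Finally, $1/s<1.389$ and
$u^{3/2}+u/s<3.099$.
\end{proof}

\section{Discussion}\label{s-disc}

We have not determined the true growth rate of $\sigma$. The examples in
\cite{complexity,bps} triangulate the 3-sphere. So for orientable
triangulations, they and Theorem~\ref{t-or} place the worst-case base of
the exponential between $2.03$ and $3.379$, and between $2$ and $3.099$ in
the one-vertex case. The proofs show where further progress might be made.
\begin{itemize}
\item Lemma~\ref{l-orientable} cannot be improved as it stands. Equality
holds for every $\alpha$ when the admissible region of $\qproj$ is an
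$(n-1)$-simplex, which happens for the examples discussed in
\cite[Section~7]{maximal}.
\item We apply McMullen's theorem to each pattern separately, although
different patterns share many of the same inequalities. We also ignore all
linear relations among the differences in Lemma~\ref{l-private}. Either
could be a source of savings.
\item Orientability enters only through Lemma~\ref{l-isotropic}. If the
conclusion of Lemma~\ref{l-orientable} holds for non-orientable
triangulations, then so does Theorem~\ref{t-or}, with the same proof. We do
not know whether it does.
\end{itemize}

\end{document}
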